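\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{The Degree of Positive Forms Needed for\\ Stability of Linear Time-Delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semidefinite programs which search for piecewise polynomial Lyapunov functions of linear delay systems. We show that the program of Peet, Papachristodoulou and Lall can fail at every degree on an exponentially stable system with one delay. When its separate positivity tests are replaced by a joint test, feasibility at some degree becomes necessary and sufficient for stability, for any number of arbitrary delays. We bound this degree in terms of the size of the delays and the stability margin, independently of the dimension and the number of delays. The bound is optimal up to an absolute constant, and its leading constant for small margins cannot be improved.
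\end{abstract}

\section{Introduction}

This paper is concerned with how large a polynomial degree is needed to prove stability of
\begin{equation}\label{eq:sys}
\dot x(t)=\sum_{j=0}^k A_j\,x(t-h_j),\qquad x(t)\in\R^n,\quad 0=h_0<h_1<\dots<h_k=h .
\end{equation}
Peet, Papachristodoulou and Lall~\cite{PPL} proposed searching for a Lyapunov function
\begin{equation}\label{eq:V}
V(\phi)=\int_{-h}^0\bmat{\phi(0)\\ \phi(s)}^TM(s)\bmat{\phi(0)\\ \phi(s)}ds
+\int_{-h}^0\!\int_{-h}^0\phi(s)^TN(s,t)\phi(t)\,ds\,dt
\end{equation}
whose \emph{multiplier} $M$ and \emph{kernel} $N$ are piecewise polynomial. They test the signs of the single and the double integral separately, both in $V$ and in its derivative. Their stability theorem gives one semidefinite program for each degree $d$, and each is a sufficient condition. It leaves open whether a stable system always passes the test, and at what degree.

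We first show that it need not pass. The separate tests force $N$ to be piecewise constant, whatever $d$ is. As a result they fail for certain stable equations $\ddot y(t)+py(t)=by(t-\pi)$; this is Theorem~\ref{thm:counter}.

If the two integrals are tested jointly, then the condition becomes exact. Let $\rho$ be the stability radius of the system, and put
\[
\alpha=1+h\sum_j\norm{A_j},\qquad L=\log\frac{\alpha}{\rho h}.
\]
Informally, the degree needed in the worst case is
\[
d\asymp\alpha+\frac{L}{\log(e+L/\alpha)},
\]
and as the margin tends to zero, degree $(\frac12+o(1))L/\log L$ is enough. The converse theorem, with explicit constants, is Theorem~\ref{thm:converse}. Theorem~\ref{thm:optimal} shows that neither the order of growth nor the constant $\frac12$ can be improved. The lower bounds apply to every function~\eqref{eq:V} whose kernel has degree at most $d$. The multiplier need not be polynomial, and positivity may be verified by any method.

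\subsection{Background}

Peet and Bliman~\cite{PB} proved, using an extension of the Weierstrass theorem, that polynomial Lyapunov functions are not conservative. Joint tests of positivity appear in Gu, Zhang and Peet~\cite{GZP} and in Peet~\cite{Peet}, and they underlie the Bessel--Legendre inequalities of Seuret and Gouaisbaut~\cite{SG}. The cone used below is of this kind, and we claim no novelty for it.

The closest earlier result is due to Bajodek, Seuret and Gouaisbaut~\cite{BSG}. For a single delay, they proved that the Bessel--Legendre conditions are necessary at an explicit order. Their estimate rests on approximating the delay Lyapunov matrix with error $O(d^{-1/2})$, with constants which depend on the dimension and grow exponentially with the delay. Here the delays are arbitrary, the degree is linear in $h$ and sublogarithmic in $1/\rho$, and there is a matching lower bound. We know of no earlier lower bound of this type.

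A different line of work gives finite stability tests which take the delay Lyapunov matrix as input; see~\cite{Alek} and its references. Among these, the single-delay test of~\cite{BGS} exploits the supergeometric convergence of Legendre expansions. Such tests do not search for $M$ and $N$.

Our upper bound uses the frequency-domain method of integral quadratic constraints~\cite{MR}, with the piecewise affine weights familiar from~\cite{SG}. Rapidly converging rational approximations of the delay were combined with matrix inequalities in~\cite{ZKT}. The lower bound borrows the contour integrals of Hermite--Pad\'e approximation.

\subsection{Notation}

We write $|x|$ for the Euclidean norm, $\norm{A}$ for the spectral norm, $\norm{\phi}$ for the norm of $L_2[-h,0]$, and $D$ for $d/ds$. Integrals without limits are over $[-h,0]$. Let $H_j=(-h_j,-h_{j-1})$. The word \emph{piecewise} always refers to these intervals, and a piecewise $C^1$ function is one which extends to a $C^1$ function on the closure of each. The space of piecewise polynomials of degree at most $d$ is $\cP_d$. A kernel has \emph{degree at most $d$} if on each $H_j\times H_l$ it is a polynomial of degree at most $d$ in each variable. We take $N(s,t)=N(t,s)^T$ and partition $M$ into $n\times n$ blocks $M_{11},M_{12},M_{21},M_{22}$.

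\section{System Formulation}

For the system~\eqref{eq:sys} define
\[
\cA\phi=\sum_{j=0}^kA_j\phi(-h_j),\qquad
\Delta(\lambda)=\lambda I-\sum_{j=0}^kA_je^{-\lambda h_j},
\]
and
\[
a=\sum_{j=0}^k\norm{A_j},\qquad
\rho=\inf_{\omega\in\R}\sigma_{\min}\bigl(\Delta(\ii\omega)\bigr),\qquad
\ell=\max_j\frac{h_j-h_{j-1}}{h}\le1 .
\]
The system is exponentially stable if and only if $\det\Delta$ has no zero with $\Re\lambda\ge0$; see~\cite{HVL}. In that case $\rho>0$. The numbers $ah$, $\rho h$ and $\ell$ are unchanged by rescaling time.

\subsection{Lyapunov Functions}

Write $x_t(s)=x(t+s)$, and let $\dot V(\phi)$ be the right derivative of $V(x_t)$ at $t=0$ along the solution with $x_0=\phi$. By a \emph{Lyapunov function} we mean a function~\eqref{eq:V}, with $M$ and $N$ piecewise $C^1$, such that for some $\eps>0$ and all continuous $\phi$
\begin{equation}\label{eq:lyap}
V(\phi)\ge\eps|\phi(0)|^2,\qquad \dot V(\phi)\le-\eps|\phi(0)|^2 .
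\end{equation}
These are the inequalities on which the stability theorem of~\cite{PPL} rests. They imply that every solution is square integrable, which excludes characteristic roots with $\Re\lambda\ge0$. Hence they imply exponential stability.

For complex $f$ we put $V(f)=V(\Re f)+V(\Im f)$, and likewise for $\dot V$. Then~\eqref{eq:lyap} holds for complex functions too.

\section{Positivity of Quadratic Forms}

Let $Z_d(s)$ be the matrix obtained by stacking the blocks $p(s)I_n$, where $p$ runs through a basis of $\cP_d$. Every kernel of degree at most $d$ can be written uniquely as $Z_d(s)^TQZ_d(t)$. We call $Q$ its Gram matrix.

\subsection{Separate Positivity}

The kernel of $\dot V$ is $-(\partial_s+\partial_t)N$. The program of~\cite{PPL} requires both this kernel and $N$ to have semidefinite Gram matrices. The first lemma shows how restrictive this is. It does not depend on the sign convention for the derivative.

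\begin{lem}\label{lem:rigid}
Suppose $N$ has Gram matrix $Q\succeq0$, and the Gram matrix of $(\partial_s+\partial_t)N$ is positive or negative semidefinite. Then $N$ is piecewise constant.
\end{lem}

\begin{proof}
We have $Z_d'=KZ_d$ with $K$ nilpotent, and the second Gram matrix is $K^TQ+QK$. So for each vector $v$ the polynomial $\tau\mapsto|Q^{1/2}e^{K\tau}v|^2$ is nonnegative and monotone on $\R$, and is therefore constant. The polynomial vector $Q^{1/2}e^{K\tau}v$ is then bounded, hence constant. Thus $QK=0$, which gives $\partial_tN=0$, and by symmetry $\partial_sN=0$.
\end{proof}

\subsection{Joint Positivity}

Put $J\phi=\int Z_d\phi$. For a finite-dimensional vector $y$ and $\phi\in L_2$, let $\zeta(s)=(y,J\phi,\phi(s))$. For $d\ge1$, define $\cC_d$ to be the cone of quadratic forms
\[
(y,\phi)\mapsto\int\zeta(s)^T\Theta(s)\zeta(s)\,ds,\qquad
\Theta(s)=\Sigma_j(s)+(s+h_j)(-h_{j-1}-s)\tilde\Sigma_j(s)\ \text{ on }H_j,
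\]
where $\Sigma_j$ and $\tilde\Sigma_j$ are sum-of-squares matrices of degrees at most $2d$ and $2d-2$.

These forms are nonnegative, and $\cC_d\subset\cC_{d+1}$. Their coefficients depend linearly on the Gram matrices of $\Sigma_j$ and $\tilde\Sigma_j$, so membership in $\cC_d$ is a semidefinite constraint. The forms certified in~\cite{PPL} lie in $\cC_d$, and need no coupling between $J\phi$ and $(y,\phi(s))$ in $\Theta$.

\begin{lem}\label{lem:cone}
Let $K(s)$ be a piecewise polynomial matrix. Suppose either that $S=1$ and $\deg K\le d$, or that $S\ge0$ is piecewise affine and $\deg K\le d-1$. Then the sum of $\int S\,|\phi-KJ\phi|^2$ and any nonnegative quadratic form in $(y,J\phi)$ lies in $\cC_d$.
\end{lem}

\begin{proof}
Only the second case needs comment. On an interval $(s_1,s_2)$, the function $S$ is a nonnegative combination of $s-s_1$ and $s_2-s$. Now use $(s_2-s_1)(s-s_1)=(s-s_1)^2+(s-s_1)(s_2-s)$ and the corresponding identity for $s_2-s$.
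\end{proof}

\section{Lie Derivatives}

Integration by parts expresses $\dot V$ as a quadratic form in $\bigl(\phi(-h_0),\dots,\phi(-h_k)\bigr)$ and $\phi$, with coefficients linear in $(M,N)$, as in~\cite{PPL}. For the lower bounds we evaluate $\dot V$ on functions which are nearly eigenfunctions.

\begin{lem}\label{lem:dot}
Suppose $f\in C^1([-h,0],\C^n)$ and $\omega\in\R$ satisfy $\cA f=\ii\omega f(0)$, and let $\psi=f'-\ii\omega f$. Then
\[
\dot V(f)=2\Re\int\psi(s)^*\Bigl(M_{21}(s)f(0)+M_{22}(s)f(s)+\int N(s,t)f(t)\,dt\Bigr)ds .
\]
\end{lem}

\begin{proof}
The function $V$ is a bounded Hermitian form in $(f(0),f)\in\C^n\times L_2$. In this space the right derivative of $(x(t),x_t)$ at $t=0$ is
\[
(\cA f,f')=\ii\omega\,(f(0),f)+(0,\psi).
\]
The first summand contributes zero to $\dot V$, and the second gives the formula.
\end{proof}

The next lemma turns a family of such functions into a proof that no Lyapunov function exists.

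\begin{lem}\label{lem:obstruct}
Let $n=1$ and $h_1=1$. Suppose finitely many triples $(f_j,\omega_j,\psi_j)$ are as in Lemma~\ref{lem:dot}, with $f_j(0)=1$. Suppose each $\psi_j$ is supported in $H_1$ and is orthogonal to all polynomials of degree at most $d$, and that $E=\sum_j|f_j|^2$ satisfies $E(s)\le E(0)$ on $[-1,0]$. Then no Lyapunov function has $M_{12}\in\cP_d$ and a kernel of degree at most $d$. If also $\sum_j\psi_j=0$, then no Lyapunov function has a kernel of degree at most $d$.
\end{lem}

\begin{proof}
Suppose $V$ is such a function, and let $S=M_{22}$. Take smooth $\phi$ with $\norm\phi=1$ and support shrinking to a point of $H_1$. Then $V(\phi)=\int S\phi^2+o(1)$ and $\dot V(\phi)=-\int S'\phi^2+o(1)$. Hence $S\ge0$ and $S'\ge0$ on $H_1$.

Now sum the formula of Lemma~\ref{lem:dot} over $j$. The terms in $N$ vanish by orthogonality, and the terms in $M_{21}$ vanish under either hypothesis. Since $E'=2\Re\sum_j\bar\psi_jf_j$,
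\[
\sum_j\dot V(f_j)=\int_{-1}^0SE'
=S(-1^+)\bigl(E(0)-E(-1)\bigr)+\int_{-1}^0S'(s)\bigl(E(0)-E(s)\bigr)ds\ \ge0 .
\]
This contradicts~\eqref{eq:lyap}.
\end{proof}

\section{Polynomial Constructions}

We need three facts about polynomials. The first is used for the upper bound and the other two for the lower bound.

\subsection{Approximation of Exponentials}

\begin{lem}\label{lem:approx}
Let $h=1$ and $d=m+1\ge2$. Let $S\ge d$ be piecewise affine with slope one. For $\omega\in\R$ and $\Omega\ge1+|\omega|$, put
\[
e_0(s)=e^{-\ii\omega s},\qquad e_1(s)=(1+s)e^{-\ii\omega s},\qquad
\delta=\frac{4\Omega^2}{m!}\Bigl(\frac{\Omega\ell}{4}\Bigr)^m .
\]
Then there exist complex $p_0,p_1\in S\cP_{d-1}$, which agree with $e_0,e_1$ at both ends of every $H_j$, such that
\[
\norm{(D+\ii\omega)(e_0-p_0)}\le\delta,\qquad
\norm{(D+\ii\omega)(e_1-p_1)}\le(d+1)\delta .
\]
\end{lem}

\begin{proof}
Work on one interval $H_j$, of length $\ell_j\le\ell$, and let $G=e_0/S$. For $l\le d$, the Leibniz rule gives
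\[
|G^{(l)}|\le S^{-1}\bigl(|\omega|+l/S\bigr)^l\le\Omega^l/S .
\]
Let $g$ be the polynomial which agrees with $G$ at the left endpoint and whose derivative is the $L_2$ projection of $G'$ onto polynomials of degree at most $m-1$. Then $R=G-g$ vanishes at both endpoints. Comparing the projection with interpolation at $m$ Chebyshev points, and using Poincar\'e's inequality, we have
\[
\norm{R'}_{L_2(H_j)}\le\sqrt{\ell_j}\,\frac{2(\ell/4)^m}{m!}\,\frac{\Omega^{m+1}}{\min S},
\qquad \norm{R}_{L_2(H_j)}\le\frac1\pi\norm{R'}_{L_2(H_j)} .
\]
Put $p_0=Sg$. Then $(D+\ii\omega)(e_0-p_0)=SR'+(1+\ii\omega S)R$, whose norm on $H_j$ is at most $(\max S)(1+\Omega/\pi)\norm{R'}_{L_2(H_j)}$. Since $\max S/\min S\le3/2$ on $H_j$ and $3(1+\Omega/\pi)\le4\Omega$, this is at most $\sqrt{\ell_j}\,\delta$. Summing squares over $j$ proves the first bound. The second follows in the same way from $|(e_1/S)^{(d)}|\le(d+1)\Omega^d/S$.
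\end{proof}

\subsection{Functions Orthogonal to Polynomials}

The following lemma splits a bump function into $r$ parts, each of which becomes orthogonal to polynomials after modulation. For integers $r\ge2$, $d\ge0$ and $q\ge1$, let
\begin{equation}\label{eq:nu}
\nu=\Bigl\lceil\frac{rd+1}{r-1}\Bigr\rceil+q+1 .
\end{equation}

\begin{lem}\label{lem:split}
Fix distinct nonzero integers $n_1,\dots,n_r$ and $w\in(0,\frac14)$. There is a constant $C$ with the following property. Let $d\ge0$, $q\ge1$, $\Lambda\ge1$ and $|c_1|=\dots=|c_r|=1$. Let $0\le\beta\le\Lambda$, with $\beta=0$ unless all $n_j$ are positive. Then there exist a probability density $\chi$, symmetric about $-\frac34$, and continuous functions $\varphi_1,\dots,\varphi_r$, all supported in $|s+\frac34|\le w$, such that
\begin{itemize}
\item[(i)] $\sum_j\varphi_j=\bigl(\sum_jc_j\bigr)\chi$;
\item[(ii)] $e^{\ii n_j\Lambda s}\varphi_j$ is orthogonal to all polynomials of degree at most $d$;
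\item[(iii)] $\int\varphi_j=c_j$ and $\int e^{-\ii\beta s}\varphi_j=c_j\int e^{-\ii\beta s}\chi$;
\item[(iv)] $\int|\varphi_j|^2/\chi\le B_\Lambda^2$, where $B_\Lambda=1+C^\nu\sum_{l=q}^\nu(\nu/\Lambda)^l$.
\end{itemize}
\end{lem}

\begin{proof}
The constant $C$ may grow from line to line. Let $\nu_0=\nu-q-1$, $\mu=\nu_0-d$ and $\Pi(t)=\prod_j(t+n_j)^\mu$. By~\eqref{eq:nu}, $\deg\Pi>\nu_0$. So on the circle $|t|=1+\max|n_j|$, expansion in partial fractions gives
\[
(v-t)^{\nu_0}=\sum_{j=1}^r\frac{\Pi(t)}{2\pi\ii}\oint_{|\tau+n_j|=1/4}\frac{(v-\tau)^{\nu_0}}{\Pi(\tau)(t-\tau)}\,d\tau .
\]
As a polynomial in $v$, the $j$th term is a combination of the powers $(v+n_j)^{\nu_0-l}$ with $0\le l<\mu$, and so is divisible by $(v+n_j)^{d+1}$. The integral shows that its coefficients are at most $C^\nu$. Extract the coefficient of each power of $t$ by Cauchy's formula on the circle. We find that every monomial $v^l$ with $l\le\nu_0$ is a sum of $r$ polynomials of degree at most $\nu_0$ and coefficients at most $C^\nu$, the $j$th being divisible by $(v+n_j)^{d+1}$.

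Let $\Xi(v)=v^q(v-\beta/\Lambda)$, and let $T_j$ be the Taylor polynomial of degree $d$ of $c_j/\Xi$ at $-n_j$. Since $|\Xi|\ge(3/4)^{q+1}$ on $|v+n_j|\le1/4$, the coefficients of $T_j$ are at most $C^\nu$. By the previous paragraph we may write $\sum_jT_j=\sum_jR_j$, where $R_j$ is divisible by $(v+n_j)^{d+1}$, has degree at most $\nu_0$, and has coefficients at most $C^\nu$. Define
\[
\Psi_j=c_j+\Xi\,(R_j-T_j).
\]
Then $\sum_j\Psi_j=\sum_jc_j$, the polynomial $\Psi_j$ is divisible by $(v+n_j)^{d+1}$, and $\Psi_j(0)=\Psi_j(\beta/\Lambda)=c_j$. Moreover $\Psi_j-c_j$ contains only the powers $v^q,\dots,v^\nu$, with coefficients at most $C^\nu$.

Let $\chi$ be proportional to $(1-\xi^2)_+^{2\nu}$, where $\xi=(s+\frac34)/w$, and set
\[
\varphi_j=\Psi_j\bigl(D/(\ii\Lambda)\bigr)\chi .
\]
Property (i) is clear, and (iii) follows by integrating by parts. For (ii), divisibility shows that $e^{\ii n_j\Lambda s}\varphi_j$ is the $(d+1)$st derivative of a compactly supported function.

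For (iv), the Leibniz rule gives $|\partial_\xi^l(1-\xi^2)^{2\nu}|\le(4\nu)^l(1-\xi^2)^{2\nu-l}$ for $l\le\nu$. The integrals $I_p=\int_{-1}^1(1-\xi^2)^pd\xi$ satisfy $I_{p-1}\le\frac32I_p$ for $p\ge1$. Hence $\int|\chi^{(l)}|^2/\chi\le(6\nu/w)^{2l}$, and (iv) follows from the triangle inequality.
\end{proof}

\subsection{Interpolation with Positive Real Part}

\begin{lem}\label{lem:interp}
For each $m\ge1$ there is a constant $K$ with the following property. For each $m$th root of unity $\zeta$ let $y_\zeta\in\C$ be given, with $y_{\bar\zeta}=\overline{y_\zeta}$, $|y_\zeta|\le Y$ and $\Re y_\zeta\ge\eps$. Then there is a real polynomial $F$ of degree at most $2m$, with coefficients at most $2KY$ in modulus, such that
\[
F(\zeta)=y_\zeta,\qquad F(0)=KY,\qquad \Re F(z)\ge\eps\ \text{ for }|z|\le1 .
\]
\end{lem}

\begin{proof}
Let $G$ be the polynomial of degree at most $2m$ with $G(0)=0$, $G(\zeta)=y_\zeta$ and $G'(\zeta)=0$ for all $\zeta$. It is real by uniqueness, and its coefficients are $O(Y)$, with constants depending only on $m$. At a point $z$ of the unit circle at angle $t$ from the nearest $\zeta$, we have
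\[
\Re G(z)\ge\eps-O(Yt^2),\qquad \Re(1-z^m)\ge2m^2t^2/\pi^2 .
\]
So for large $K$ the polynomial $F=G+KY(1-z^m)$ has $\Re F\ge\eps$ on the circle, and hence on the disc.
\end{proof}

\section{Stability Conditions}

For $d\ge1$, consider the following semidefinite program. Find a piecewise polynomial $M$ of degree at most $2d$ and a kernel $N$ of degree at most $d$ such that
\begin{equation}\tag{SDP$_d$}
V-|\phi(0)|^2\in\cC_d,\qquad -\dot V-|\phi(0)|^2\in\cC_d .
\end{equation}
Here $y=\phi(0)$ in the first constraint, and $y=(\phi(-h_0),\dots,\phi(-h_k))$ in the second. Feasibility at one degree implies feasibility at all higher degrees.

\subsection{Necessity}

We use the Kalman--Yakubovich--Popov lemma in the following form. The proof is that of Rantzer~\cite{Rantzer}, included because we assume nothing about eigenvalues or controllability.

\begin{lem}\label{lem:kyp}
Let $F,G$ be real matrices of equal size and let $\Phi$ be real symmetric. Suppose $y^*\Phi y<0$ for every complex $y\ne0$ such that $Fy=0$ or $Gy=\ii\omega Fy$ for some $\omega\in\R$. Then $F^TPG+G^TPF+\Phi\prec0$ for some real symmetric $P$.
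\end{lem}

\begin{proof}
If not, separation gives a nonzero $X=YY^*\succeq0$ with $FXG^T+GXF^T=0$ and $\operatorname{tr}\Phi X\ge0$. The first identity says that $(G-F)Y$ and $(G+F)Y$ have the same product with their adjoints. So $(G-F)Y=(G+F)YU$ for some unitary $U$, which we may take diagonal after multiplying $Y$ by a unitary matrix. Each column $y$ of $Y$ then satisfies $(1-\lambda)Gy=(1+\lambda)Fy$ for some $|\lambda|=1$, and so is zero or one of the vectors in the hypothesis. Thus $\operatorname{tr}\Phi X<0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:converse}
The system~\eqref{eq:sys} is exponentially stable if and only if \textup{(SDP$_d$)} is feasible for some $d$. More precisely, suppose it is exponentially stable, $1+ah\le\alpha$, and the integer $m\ge1$ satisfies
\begin{equation}\label{eq:degree}
400\,\alpha^5\Bigl(\frac{\alpha\ell}{m}\Bigr)^{2m}\le\rho h .
\end{equation}
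Then \textup{(SDP$_d$)} is feasible for $d=m+1$, with $M_{12}$ of degree at most $d$ and $M_{22}$ a piecewise affine multiple of the identity.
\end{thm}

\begin{proof}
A feasible point is a Lyapunov function, and~\eqref{eq:degree} holds for all large $m$. So it suffices to prove the last assertion.

Rescale time so that $h=1$. Increase $a$ and $\alpha$ slightly, so that $a>\sum_j\norm{A_j}$, $1+a\le\alpha$, and~\eqref{eq:degree} holds with $370$ in place of $400$. Put $b=a-\norm{A_0}$, and choose $\theta_1,\dots,\theta_k>0$ with sum one and $\norm{A_j}\le b\theta_j$. Let $\eta_j=d\theta_j$ for $j<k$ and $\eta_k=d\theta_k+d$, so that $\sum_j\eta_j=2d$. Define
\[
S(s)=1+s+\sum_{j=1}^k\eta_j\mathbf 1_{[-h_j,0]}(s)\ \ge d .
\]

\emph{Step 1: a finite-dimensional inequality.}
Consider vectors $y=(x,g,w_1,\dots,w_k)$ with $x,w_j\in\R^n$ and $g\in\cP_d^n$, and write $w_0=x$. For $p\in\cP_d$ put
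\[
\partial_p(y)=\sum_{j=1}^k\bigl(p(-h_{j-1})w_{j-1}-p(-h_j)w_j\bigr)-\int p'g ,
\]
where the values of $p$ in the $j$th term are limits from within $H_j$. With $p$ running through a basis of $S\cP_{d-1}\subset\cP_d$, define
\begin{gather*}
Fy=\Bigl(x,\ \bigl(\textstyle\int pg\bigr)_p\Bigr),\qquad
Gy=\Bigl(\sum_{j=0}^kA_jw_j,\ \bigl(\partial_p(y)\bigr)_p\Bigr),\\
\Phi(y)=|x|^2-\norm g^2+\sum_{j=1}^k\eta_j\bigl(|x|^2-|w_j|^2\bigr).
\end{gather*}
To a state $\phi$ associate the vector $y$ with $w_j=\phi(-h_j)$ and with $g$ the $L_2$ projection of $\phi$ onto $\cP_d^n$. Along solutions the derivative of $Fy$ is $Gy$, and the derivative of $\int S|\phi|^2$ is $\Phi(y)-\norm{\phi-g}^2$. So for any symmetric $P$, the function
\begin{equation}\label{eq:VP}
V(\phi)=(Fy)^TP(Fy)+\int S|\phi|^2
\end{equation}
has the form~\eqref{eq:V}, with the stated degrees, and
\begin{equation}\label{eq:VPdot}
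\dot V(\phi)=\bigl[2(Fy)^TPGy+\Phi(y)\bigr]-\norm{\phi-g}^2 .
\end{equation}
We will use Lemma~\ref{lem:kyp} to make the bracket negative definite. If $x=0$ and $y\neq0$, then clearly $\Phi(y)<0$; this covers the case $Fy=0$. So let $y$ be complex, with $x\ne0$ and $Gy=\ii\omega Fy$. Put $\kappa=\sqrt{2+1/d}$.

\emph{Step 2: the case $|\omega|>\kappa a$.}
From $\ii\omega x=\sum_{j=0}^kA_jw_j$ we obtain
\[
\kappa b|x|<\bigl(|\omega|-\norm{A_0}\bigr)|x|\le b\Bigl(\sum_{j=1}^k\theta_j|w_j|^2\Bigr)^{1/2}.
\]
Hence $\sum_j\eta_j|w_j|^2>(2d+1)|x|^2$, and $\Phi(y)<0$.

\emph{Step 3: the case $|\omega|\le\kappa a$.}
Apply Lemma~\ref{lem:approx} with $\Omega=\kappa\alpha$. Put $u=g-e^{\ii\omega s}x$ and $z_j=w_j-e^{-\ii\omega h_j}x$, so that $z_0=0$. The identity $\partial_p(y)=\ii\omega\int pg$ holds for all complex $p\in S\cP_{d-1}$. Integration by parts shows that it remains true when $g$ and $w_j$ are replaced by $e^{\ii\omega s}x$ and $e^{-\ii\omega h_j}x$. Subtracting,
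\[
\int(p'+\ii\omega p)\,u=\sum_{j=1}^k\bigl(p(-h_{j-1})z_{j-1}-p(-h_j)z_j\bigr).
\]
For $p=p_0\mathbf 1_{[-h_j,0]}$ the right side telescopes to $-e^{\ii\omega h_j}z_j$. For $p=p_1$ it telescopes to zero, because $e_1(-1)=0$. Since $(D+\ii\omega)e_0=0$ and $(D+\ii\omega)e_1=e_0$, Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:two}
|z_j|\le\delta\norm u,\qquad\Bigl|\int e^{-\ii\omega s}u\Bigr|\le(d+1)\delta\norm u .
\end{equation}
Expanding $\norm g^2$ and $|w_j|^2$ and using~\eqref{eq:two},
\[
\Phi(y)\le-\norm u^2+2(d+1)\delta|x|\norm u+4d\delta|x|\norm u .
\]
Also $\Delta(\ii\omega)x=\sum_jA_jz_j$, so $\rho|x|\le a\delta\norm u$. In particular $u\ne0$, and
\[
\Phi(y)\le-\bigl(1-(6d+2)a\delta^2/\rho\bigr)\norm u^2 .
\]
Now $(m!)^2\ge2\pi m(m/e)^{2m}$, $\kappa^4\le25/4$ and $(e\kappa/4)^{2m}\le\sqrt e$. Therefore
\[
(6d+2)a\delta^2\le16\cdot\frac7\pi\cdot\frac{25}4\cdot\sqrt e\;\alpha^5\Bigl(\frac{\alpha\ell}m\Bigr)^{2m}
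<370\,\alpha^5\Bigl(\frac{\alpha\ell}m\Bigr)^{2m}\le\rho ,
\]
and again $\Phi(y)<0$.

\emph{Step 4: the certificates.}
Choose $P$ by Lemma~\ref{lem:kyp}. For small $\eps>0$, equation~\eqref{eq:VPdot} and Lemma~\ref{lem:cone} show that $-\dot V-\eps|x|^2\in\cC_d$.

For small $\eps$ the bracket in~\eqref{eq:VPdot} also stays negative definite when $V$ is replaced by $V_\eps=V-\eps|x|^2$. So $V_\eps$ is nonincreasing along solutions. It tends to zero by stability, and hence $V_\eps\ge0$ on continuous functions. By density, $V_\eps(x,\phi)\ge0$ on all of $\R^n\times L_2$.

Let $\hat\phi$ be the projection of $\phi$ onto $\cP_{d-1}^n$ for the inner product with weight $S$. It is a linear function of $J\phi$, and $\phi-\hat\phi$ is orthogonal to $S\cP_{d-1}$. So~\eqref{eq:VP} gives
\[
V_\eps(x,\phi)=V_\eps(x,\hat\phi)+\int S\,|\phi-\hat\phi|^2 .
\]
By Lemma~\ref{lem:cone}, $V_\eps\in\cC_d$. Thus $V/\eps$ is feasible for (SDP$_d$).
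\end{proof}

For example, degree $14$ proves stability of every stable system with $ah\le\pi/2$ and $\rho h\ge10^{-12}$, whatever $n$ and $k$ are. One may also fix $d=2$ and add delays with zero coefficient matrices until $400\alpha^7\ell^2\le\rho h$.

\subsection{Lower Bounds}

The idea is to construct the functions of Lemma~\ref{lem:obstruct} first, and then to fit a stable equation to them.

\begin{lem}\label{lem:lower}
For each $r\ge2$ there is a constant $C=C(r)\ge2$ with the following property. Let $\alpha\ge C$, $d\ge0$ and $q\ge1$, let $\nu$ be given by~\eqref{eq:nu}, and put
\[
B=1+C^\nu\sum_{l=q}^\nu(\nu/\alpha)^l .
\]
Then there is an exponentially stable scalar equation with $12(r+1)$ delays, with $1+ah\le\alpha$ and $\rho h\ge\alpha/(CB^2)$, which has no Lyapunov function with a kernel of degree at most $d$.
\end{lem}

\begin{proof}
All constants below depend only on $r$. Let $m=6(r+1)$, $\beta=4\pi/3$ and $\Lambda=2\pi(l_0+1/m)$, where the integer $l_0\ge1$ is chosen at the end. The delays will be $1,2,\dots,2m$. Define
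\[
\omega_j=j\Lambda,\qquad\omega_{r+j}=j\Lambda+\beta\qquad(1\le j\le r).
\]
Modulo one, $\omega_j/2\pi$ lies in $(0,\frac16)$ and $\omega_{r+j}/2\pi$ lies in $(\frac23,\frac56)$. So the $2r$ numbers $\zeta_j=e^{-\ii\omega_j}$ and their conjugates are $4r$ distinct $m$th roots of unity.

Take $K$ from Lemma~\ref{lem:interp}, and put $Y=(r+2)\Lambda$ and $F_0=KY$. Fix $\vartheta\in[\pi/4,\pi/2)$ with
\begin{equation}\label{eq:angle}
\sin\vartheta-K(r+2)\cos\vartheta\ge\tfrac12 .
\end{equation}

\emph{The functions.}
Apply Lemma~\ref{lem:split} with $n_j=j$, $c_j=1$ and $w=(\pi/2-\vartheta)/\beta$. Let $c=\delta e^{\ii\vartheta}$ with $\delta>0$, and define, for $1\le j\le r$,
\[
U_j(s)=c\int_s^0\varphi_j(t)\,dt,\qquad U_{r+j}(s)=-c\int_s^0e^{-\ii\beta t}\varphi_j(t)\,dt .
\]
For $1\le j\le 2r$ put $f_j=e^{\ii\omega_js}(1-U_j)$ and $\psi_j=f_j'-\ii\omega_jf_j$. Then $\psi_j=-\psi_{r+j}=ce^{\ii\omega_js}\varphi_j$ for $j\le r$. These functions sum to zero, and by (ii) they are orthogonal to polynomials of degree at most $d$.

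Let $X(s)=\int_s^0\chi$. On the support of $\chi$, with $\tau=t+\frac34$,
\[
\Re\bigl[c(1-e^{-\ii\beta t})\bigr]=\delta\bigl(\cos\vartheta+\cos(\vartheta-\beta\tau)\bigr)\ge\delta\cos\vartheta .
\]
So (i) gives $\Re\sum_jU_j\ge r\delta X\cos\vartheta$. By (iv) and the Cauchy--Schwarz inequality, $|U_j|^2\le\delta^2B_\Lambda^2X$. Hence
\[
E(0)-E(s)=2\Re\sum_jU_j-\sum_j|U_j|^2\ge2r\delta X(s)\bigl(\cos\vartheta-\delta B_\Lambda^2\bigr),
\]
which is nonnegative provided $\delta\le B_\Lambda^{-2}\cos\vartheta$.

For $s\le-1$ each $U_j$ is a constant $\gamma_j$. By (iii), $\gamma_j=c$ and $\gamma_{r+j}=c\int\chi\cos\beta\tau$ for $j\le r$. Thus every $\gamma_j$ has argument $\vartheta$ and modulus between $\delta/2$ and $\delta$.

\emph{The equation.}
For $1\le j\le2r$ set
\[
y_j=F_0-\frac{F_0+\ii\omega_j}{1-\gamma_j}=-\ii\omega_j-\gamma_j(F_0+\ii\omega_j)+O(\delta^2\Lambda).
\]
We have $\Lambda\le\omega_j\le(r+1)\Lambda$. By~\eqref{eq:angle} there is a constant $\delta_0\in(0,1)$ such that $\delta\le\delta_0$ implies $\Re y_j\ge\delta\Lambda/8$ and $|y_j|\le Y$. Take $\delta=B_\Lambda^{-2}\min(\delta_0,\cos\vartheta)$.

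Apply Lemma~\ref{lem:interp} with the values $y_j$ at $\zeta_j$, $\bar y_j$ at $\bar\zeta_j$, and $\Lambda$ at the other roots of unity. This gives $F(z)=\sum_lF_lz^l$ with constant term $F_0$. Consider
\[
\dot x(t)=-\sum_{l=0}^{2m}F_l\,x(t-l).
\]
Here $\Delta(\lambda)=\lambda+F(e^{-\lambda})$ has real part at least $\delta\Lambda/8$ when $\Re\lambda\ge0$. So the equation is exponentially stable and $\rho\ge\delta\Lambda/8$. Moreover
\[
\cA f_j=-F_0-(1-\gamma_j)\bigl(F(\zeta_j)-F_0\bigr)=\ii\omega_j .
\]
Lemma~\ref{lem:obstruct} now excludes every kernel of degree at most $d$.

Finally, $1+ah\le C'\Lambda$ for a constant $C'$. Choose the largest $l_0$ with $C'\Lambda\le\alpha$. Then $\Lambda\ge\alpha/(2C')$, and the stated bound on $\rho h$ follows for large $C$.
\end{proof}

\subsection{The Optimal Degree}

Let $\mathcal S(\alpha,L)$ be the set of exponentially stable systems~\eqref{eq:sys}, of any dimension and with any delays, for which
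\[
1+ah\le\alpha,\qquad\rho h\ge\alpha e^{-L}.
\]
Let $d_{\rm sdp}(\alpha,L)$ be the least $d$ for which (SDP$_d$) is feasible for all of them. Let $d_{\rm ker}(\alpha,L)$ be the least $d$ for which each of them has some Lyapunov function with a kernel of degree at most $d$. Clearly $d_{\rm ker}\le d_{\rm sdp}$.

\begin{thm}\label{thm:optimal}
Let $\Gamma=\alpha+L/\log(e+L/\alpha)$.
\begin{itemize}
\item[(i)] There is an absolute constant $C_0$ such that, for all $\alpha\ge C_0$ and $L\ge C_0$,
\[
\Gamma/C_0\le d_{\rm ker}(\alpha,L)\le d_{\rm sdp}(\alpha,L)\le6\Gamma+2 .
\]
\item[(ii)] For every $r\ge2$ and every fixed $\alpha\ge C(r)$, as $L\to\infty$,
\[
\Bigl(\frac12-\frac1{2r}-o(1)\Bigr)\frac L{\log L}\le d_{\rm ker}(\alpha,L)\le d_{\rm sdp}(\alpha,L)\le\Bigl(\frac12+o(1)\Bigr)\frac L{\log L}.
\]
\end{itemize}
The upper bounds hold for all $\alpha\ge1$ and $L>0$.
\end{thm}

\begin{proof}
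Put $t=L/\alpha$. Condition~\eqref{eq:degree} holds throughout $\mathcal S(\alpha,L)$ if
\[
2m\log(m/\alpha)\ge L+4\log\alpha+6 .
\]
For $m=\lceil6\Gamma\rceil$ we have $m/\alpha\ge6(1+t)/\log(e+t)\ge\sqrt{e+t}$. The left side is then at least $6\alpha+6L$, which proves the upper bound in (i). For fixed $\alpha$ and $\theta>\frac12$, the choice $m=\lceil\theta L/\log L\rceil$ makes the left side $(2\theta+o(1))L$. This proves the upper bound in (ii).

By Lemma~\ref{lem:lower}, $d_{\rm ker}(\alpha,L)>d$ whenever $\log(CB^2)\le L$. For (ii) take $q=1$. Then $\nu=rd/(r-1)+O(1)$, and
\[
\log(CB^2)\le\Bigl(\frac{2r}{r-1}+o(1)\Bigr)d\log d .
\]
For large $L$ we may therefore take $d=\lfloor\theta L/\log L\rfloor$ with any fixed $0<\theta<(r-1)/(2r)$.

For (i) take $r=2$ and $q=d+1$, so that $\nu=3q$. With $C_1=6C^3$,
\[
B\le1+\sum_{l=q}^{3q}\Bigl(\frac{C_1q}{2\alpha}\Bigr)^l\le2\max\Bigl(1,\frac{C_1q}\alpha\Bigr)^{3q}.
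\]
Hence, when $L\ge2\log(4C)$, we have $d_{\rm ker}\ge q$ provided
\begin{equation}\label{eq:qcond}
6q\log\max(1,C_1q/\alpha)\le L/2 .
\end{equation}
Let $q=\lfloor\Gamma/(3C_1)\rfloor$, which is at least $\Gamma/(6C_1)$ when $\alpha\geq 3C_1$. If $t\le1$, then $\Gamma\le2\alpha$ and the left side of~\eqref{eq:qcond} is zero. If $t>1$, then $\Gamma\le3L/\log(e+t)$. So $C_1q/\alpha\le t$, and the left side is at most $6L/C_1\le L/2$.
\end{proof}

\section{Examples}

The equations in Lemma~\ref{lem:lower} have many delays. We now give two examples with a single delay.

\subsection{Failure of Separate Positivity}

Consider, with state $x=(y,\dot y)$, the equation
\begin{equation}\label{eq:osc}
\ddot y(t)+p\,y(t)=b\,y(t-\pi),\qquad b>0,\quad p-b>4,\quad p+b<9 .
\end{equation}
It is classical that this equation is exponentially stable throughout the triangle of parameters shown~\cite{HB}. Indeed, a root $\ii\omega$ would require $\omega$ to be an integer with $|p-\omega^2|=b$, which is impossible. The number of unstable roots is therefore constant on the triangle. For small $b$ it is zero, since the roots near $\pm\ii\sqrt p$ have real part $-b\sin(\pi\sqrt p)/(2\sqrt p)+O(b^2)<0$.

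\begin{thm}\label{thm:counter}
There are parameters in~\eqref{eq:osc}, arbitrarily close to $(p,b)=(\frac{13}2,\frac52)$, for which no Lyapunov function has a constant kernel $N\succeq0$. For these stable systems the conditions of~\cite{PPL} do not produce a Lyapunov function at any degree.
\end{thm}

\begin{proof}
The second statement follows from the first and Lemma~\ref{lem:rigid}.

Give $\C^2$ the real inner product $\ip\xi{\xi'}=\Re(\xi^*\xi')$. For real $\omega_1,\omega_2$ put
\begin{gather*}
W=\diag(\ii\omega_1,\ii\omega_2),\qquad v_1=(1,-1),\qquad v_2=(\ii\omega_2,-\ii\omega_1),\\
K\xi=\ip\xi{v_1}v_2-\ip\xi{v_2}v_1 .
\end{gather*}
For a continuous real function $u$ and small $\eps>0$, let $X_1,X_2:[-\pi,0]\to\C^2$ solve
\[
X'=WX+\eps u(s)KX,\qquad X_1(0)=(1,1),\quad X_2(0)=(\ii\omega_1,\ii\omega_2).
\]
Put $Y_l=\eps uKX_l$ and $f_j=(X_{1j},X_{2j})$, so that $f_j'-\ii\omega_jf_j=(Y_{1j},Y_{2j})$. The condition $\cA f_j=\ii\omega_jf_j(0)$ reads
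\begin{equation}\label{eq:bc}
p-\omega_j^2=b\,X_{1j}(-\pi),\qquad j=1,2 .
\end{equation}
Suppose~\eqref{eq:bc} holds, and add the two formulas given by Lemma~\ref{lem:dot}. The terms in $M_{21}$ cancel, because $v_1$ and $v_2$ are orthogonal to $X_1(0)$ and $X_2(0)$. The terms in $M_{22}$ cancel, because $K$ is skew and $M_{22}$ is symmetric. For constant $N$ we are left with
\begin{equation}\label{eq:trace}
\dot V(f_1)+\dot V(f_2)=2\sum_{l,m}N_{lm}G_{lm},\qquad G_{lm}=\Bigl\langle\int Y_l,\int X_m\Bigr\rangle .
\end{equation}
It remains to arrange~\eqref{eq:bc} and $G+G^T\succ0$ for parameters in the triangle.

At $\eps=0$ and $(\omega_1,\omega_2)=(2,3)$ we have $X_1=(e^{2\ii s},e^{3\ii s})$ and $X_2=X_1'$. With $A=\cos2s-\cos3s$ and $B=3\sin2s-2\sin3s$,
\[
KX_1=Av_2-Bv_1,\quad KX_2=A'v_2-6Av_1,\quad
\int X_1=(0,-\tfrac{2\ii}3),\quad\int X_2=(0,2).
\]
So when $(\omega_1,\omega_2)=(2,3)+O(\eps)$,
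\begin{align*}
\tfrac12(G+G^T)&=\eps\int u\bmat{\frac43A&\frac53\sin2s\\[1mm] \frac53\sin2s&12A}+O(\eps^2),\\
X_{1j}(-\pi)&=e^{-\ii\pi\omega_j}\Bigl(1-\eps\int ug_j+O(\eps^2)\Bigr),
\end{align*}
where $g_1=e^{-2\ii s}(3\ii A-B)$ and $g_2=e^{-3\ii s}(B-2\ii A)$. Explicitly,
\begin{gather*}
\Re g_1=-\Re g_2=\tfrac52\sin s-\tfrac12\sin5s,\\
\Im g_1=3-\tfrac52\cos s-\tfrac12\cos5s,\qquad
\Im g_2=2-\tfrac52\cos s+\tfrac12\cos5s .
\end{gather*}
These three functions, together with $A$ and $\sin2s$, are linearly independent. Hence we may choose $u$ with
\[
\int ug_1=-\ii\pi,\qquad\int ug_2=\ii\pi,\qquad\int uA=1,\qquad\int u\sin2s=0 .
\]
By the implicit function theorem, both numbers $X_{1j}(-\pi)$ are real for some $\omega_1=2+\eps+O(\eps^2)$ and $\omega_2=3-\eps+O(\eps^2)$. They then equal $1+O(\eps^2)$ and $-1+O(\eps^2)$. Solving~\eqref{eq:bc} for $p$ and $b$ gives
\[
p-b=4+4\eps+O(\eps^2),\qquad p+b=9-6\eps+O(\eps^2).
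\]
For small $\eps$ this point lies in the triangle, and $G+G^T\succ0$. So~\eqref{eq:trace} is nonnegative whenever $N\succeq0$, which contradicts~\eqref{eq:lyap}.
\end{proof}

\subsection{A Scalar Equation}

The equation $\dot x(t)=-bx(t-1)$ is exponentially stable for $0<b<\pi/2$. Put $L=-\log(\pi/2-b)$, and let $d(b)$ be the least $d$ for which it has a Lyapunov function with both $M_{12}$ and $N$ of degree at most $d$. We claim that, as $b\uparrow\pi/2$,
\[
\Bigl(\frac14-o(1)\Bigr)\frac L{\log L}\le d(b)\le\Bigl(\frac12+o(1)\Bigr)\frac L{\log L}.
\]
At $b=\pi/2$ the only imaginary roots are $\pm\ii\pi/2$, and the map $(\omega,b)\mapsto\ii\omega+be^{-\ii\omega}$ has invertible Jacobian there. So $\rho\asymp\pi/2-b$, and the upper bound follows from Theorem~\ref{thm:converse}.

For the lower bound let $\gamma=\delta e^{\ii\pi/3}$ with $\delta>0$ small, and put
\[
\Lambda=\frac\pi2+\arg(1-\gamma),\qquad
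b=\frac\Lambda{|1-\gamma|}=\frac\pi2-\Bigl(\frac{\sqrt3}2-\frac\pi4\Bigr)\delta+O(\delta^2).
\]
Apply Lemma~\ref{lem:split} with $n_\pm=\pm1$, $c_\pm=e^{\pm\ii\pi/3}$, $\beta=0$, $q=1$ and $w=\frac18$, so that $\nu=2d+3$. The functions
\[
f_\pm(s)=e^{\pm\ii\Lambda s}\Bigl(1-\delta\int_s^0\varphi_\pm\Bigr)
\]
satisfy $\cA f_\pm=\pm\ii\Lambda$. As in Lemma~\ref{lem:lower}, $E(0)-E(s)\ge2\delta(1-\delta B_\Lambda^2)\int_s^0\chi$, and $B_\Lambda\le(C\nu)^\nu$ for an absolute constant $C$. By Lemma~\ref{lem:obstruct} and continuity of $b$ in $\delta$, there is an absolute $c>0$ such that $d(b)>d$ whenever $0<\pi/2-b\le c\,(C\nu)^{-2\nu}$. This proves the claim.

\section{Summary}

Testing the multiplier and the kernel separately leaves a gap which no increase of degree can close. Testing them jointly gives a necessary and sufficient condition for exponential stability with arbitrary delays. Theorem~\ref{thm:optimal} determines the worst-case degree up to an absolute constant, uniformly in the size of the delays and the margin. It also shows that, in the worst case, no other way of certifying functions of the form~\eqref{eq:V} can do with a kernel of essentially lower degree.

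Some constants remain undetermined. The value $\frac12$ is optimal over all systems, but our examples approach it only as $\alpha$ and the number of delays grow. For the scalar equation with one delay we have shown only that the constant lies between $\frac14$ and $\frac12$. We have also not found the best coefficient of $\alpha$ for long delays. Finally, the lower bounds concern kernels whose breakpoints are at the delays, and do not apply to non-polynomial kernels or to forms more general than~\eqref{eq:V}.

\end{document}
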